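\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\bNE}{\overline{\mathrm{NE}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{On simple quotients and the nef cone\\ of an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A smooth complex projective variety $X$ carries two mutually dual cones.
One is the \emph{closed cone of curves} $\bNE(X)$, the smallest closed
convex cone containing the numerical classes of all curves on $X$. The
other is the \emph{nef cone}
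\[
   \Nef(X)=\{H\in\NS_\R(X)\mid H\cdot C\ge0
   \text{ for all curves }C\subset X\}.
\]
A discrete companion of these cones is the semi-group
$\NS^+(X)\subset\NS(X)$ formed by the classes of line bundles that have a
non-zero section.

For abelian varieties, Rosoff \cite{Ros} showed by examples that
$\NS^+(X)$ may or may not be finitely generated, and Bauer \cite{Bau98}
then determined exactly when it is. This note gives a short proof of his
result.

\begin{maintheorem}[Bauer]
For a complex abelian variety $X$, each of the following four statements
implies the others.
\begin{itemize}
\item[\rm(ia)] $\bNE(X)$ is a rational polyhedral cone.
\item[\rm(ib)] $\Nef(X)$ is a rational polyhedral cone.
\item[\rm(ic)] $\NS^+(X)$ is a finitely generated semi-group.
\item[\rm(ii)] There are pairwise non-isogenous abelian varieties
   $X_1,\dots,X_r$, each with N\'eron--Severi group $\Z$, whose product
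   is isogenous to $X$.
\end{itemize}
\end{maintheorem}

The substantial part is the necessity of (ii). One has to exclude simple
factors of Picard number greater than one, and one has to exclude
repeated factors. In \cite{Bau98} the first is done by approximating an
irrational nef threshold (see also \cite{Bau07}). The second is done by
bounding certain intersection numbers on a self-product and then
violating the bound with line bundles whose nefness is checked through
the Rosati involution. Another possible starting point is
Prendergast-Smith's description of the ample cone as a sum of cones of
positive definite matrices \cite{PS}, which rests on Albert's
classification of endomorphism algebras.

Here both exclusions follow from one observation, proved in two
paragraphs of linear algebra (Proposition~\ref{quotients}): \emph{if
$\Nef(X)$ is rational polyhedral, then all ample classes of a simple
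quotient of $X$ pull back to a single extremal ray.} So a simple quotient
has Picard number one, and a repeated factor would produce infinitely
many extremal rays. No thresholds, estimates or endomorphism algebras are
needed.

Several ingredients come from earlier work. The reduction to products of
simple varieties, and the use of simplicity to control the kernel of a
nef class, are as in \cite{Bau98}. The homomorphisms $f_m$ of
Sect.~\ref{products} are implicit there too: the bundles $B_m$ of
\cite[Sect.~2]{Bau98} are, numerically, the pullbacks of a polarization
under $(x,y)\mapsto x+my$. For powers of a very general principally
polarized abelian variety, the extremality of the polarization pulled
back from a factor is read off from the matrix description in
\cite[Sect.~3]{Rem}. Finally, counting fibrations by faces of the nef
cone is a familiar device (cf.\ \cite[Sect.~1]{PS}).

\medskip\noindent
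\textit{Notation and Conventions.}
The ground field is $\C$, and simple abelian varieties are non-zero. We
write $X=V/\Lambda$ with $V=T_0X$, and $df$ for the differential at $0$
of a homomorphism $f$. Hermitian forms are linear in the first variable,
and $\ker H=\{v\in V\mid H(v,\cdot)=0\}$. We call $H$ \emph{semipositive}
if $H(v,v)\ge0$ for all $v$. In that case $\ker H=\{v\mid H(v,v)=0\}$ by
the Cauchy--Schwarz inequality.

The following textbook facts will be used.
\begin{itemize}
\item[(A)] (Appell--Humbert, Lefschetz.) The N\'eron--Severi group of a
   complex torus $V/\Lambda$ is the group of hermitian forms $H$ on $V$
   with $\Imag H(\Lambda,\Lambda)\subset\Z$, compatibly with pullback by
   homomorphisms. A line bundle is ample if and only if its form is
   positive definite, and it then has a non-zero section
   \cite[Chapters 2--4]{BL}. We view $\NS_\R$ as the real span of these
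   forms.
\item[(B)] (Poincar\'e.) Every abelian variety is isogenous to a product
   of simple ones \cite[Sect.~5.3]{BL}.
\item[(C)] An abelian variety $X=V/\Lambda$ is isogenous to its dual
   $\widehat X$, which is the space of antilinear forms $\ell$ on $V$
   modulo those with $\Imag\ell(\Lambda)\subset\Z$ \cite[Sect.~2.4]{BL}.
\item[(D)] (Kleiman.) The nef cone is the closure of the convex cone
   generated by the ample classes \cite[Sect.~1.4]{Laz}.
\item[(E)] A rational polyhedral cone, i.e.\ a convex cone generated by
   finitely many lattice vectors, is closed and has a rational polyhedral
   dual. Its lattice points form a finitely generated semi-group
   (Gordan's Lemma). If it contains no line, then it is generated by its
   extremal rays, which are rational and finite in number
   \cite[Sect.~1.2]{Ful}. Here a ray is \emph{extremal} if a sum of two
   elements of the cone lies on it only when both summands do.
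\end{itemize}

\section{Nef classes and simple quotients}

We begin by translating positivity into the language of hermitian forms.
The lemma below is standard. Its last part, which also occurs in
\cite[Lemma~1.1]{Bau98}, is needed only for condition (ic).

\begin{lemma}\label{forms}
Let $X=V/\Lambda$ be an abelian variety.
\begin{itemize}
\item[\rm(a)] $\Nef(X)$ consists of the semipositive forms in
   $\NS_\R(X)$. In particular it contains no line.
\item[\rm(b)] For $H\in\NS(X)$, the space $\ker H$ is the tangent space
   of an abelian subvariety $K_H\subset X$.
\item[\rm(c)] $\NS^+(X)=\Nef(X)\cap\NS(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The semipositive forms in $\NS_\R(X)$ make up a closed convex cone
containing the ample classes. Each of them becomes positive definite on
adding an arbitrarily small positive multiple of an ample class, and is
therefore a limit of positive definite elements of $\NS_\Q(X)$. Now apply
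(A) and (D).

(b) The complex subspace $\ker H$ is cut out by the equations
$\Imag H(v,\lambda)=0$, $\lambda\in\Lambda$. These have integer
coefficients in a basis of $\Lambda$, so $\Lambda\cap\ker H$ is a lattice
in $\ker H$.

(c) An effective divisor is nef, because it can be translated so as not
to contain a given curve. Conversely, a semipositive $H\in\NS(X)$ induces
a positive definite form on $V/\ker H$, whose imaginary part is integral
on the image of $\Lambda$. By (A), this form is the class of a line
bundle on $X/K_H$ with a non-zero section. Pulling back to $X$ gives
$H\in\NS^+(X)$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{quotients}
Let $X$ be an abelian variety whose nef cone is rational polyhedral, and
let $H_1,\dots,H_k\in\NS(X)$ span its extremal rays. If $f:X\to Y$ is a
surjective homomorphism onto a simple abelian variety, then
\begin{itemize}
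\item[\rm(a)] $\ker df$ is one of the spaces $\ker H_1,\dots,\ker H_k$,
   and
\item[\rm(b)] $\NS(Y)\cong\Z$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Take an ample class $M$ on $Y$. The class $f^*M$ is nef and non-zero,
so $f^*M=\sum_j a_jH_j$ with all $a_j\ge0$ and some $a_i>0$. Put $H=H_i$.
If $df(v)=0$, then $\sum_j a_jH_j(v,v)=0$, and as no term is negative,
$H(v,v)=0$. Thus
\[
   \ker df\subset\ker H\subsetneq V .
\]
It follows that $df(\ker H)$ is a proper subspace of $T_0Y=V/\ker df$.
It is the tangent space of the abelian subvariety $f(K_H)$, and $Y$ is
simple, so it is zero. Hence $\ker df=\ker H$.

(b) Let $N\in\NS_\R(Y)$. Both $H$ and $f^*N$ come from forms on
$V/\ker df$, and by (a) the form induced by $H$ is positive definite. For
small $\varepsilon>0$ the two classes $H\pm\varepsilon f^*N$ are
therefore semipositive, hence nef. Their sum $2H$ lies on an extremal
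ray, so both lie on that ray, and $f^*N\in\R H$. As $f^*$ is injective,
$\NS_\R(Y)$ has dimension one. Since $\NS(Y)$ is free, it is isomorphic
to $\Z$.
\end{proof}

\section{Nef classes on products}\label{products}

We can now decide the question for a product of simple factors
$X_i=V_i/\Lambda_i$. The projections are denoted by $\pr_i$.

\begin{proposition}\label{product}
Let $X=X_1\times\dots\times X_r$ with all $X_i$ simple. Then $\Nef(X)$ is
rational polyhedral if and only if the $X_i$ are pairwise non-isogenous
and $\NS(X_i)\cong\Z$ for every $i$.
\end{proposition}

\begin{proof}
Assume that $\Nef(X)$ is rational polyhedral.
Proposition~\ref{quotients}(b), applied to $\pr_i$, gives
$\NS(X_i)\cong\Z$. Suppose there is an isogeny $g:X_j\to X_i$ with
$i\ne j$, and consider the surjective homomorphisms
\[
   f_m:X\to X_i,\qquad x\mapsto x_i-m\,g(x_j)\qquad(m\in\Z).
\]
Since $dg\ne0$, the spaces $\ker df_m=\{v\mid v_i=m\,dg(v_j)\}$ are
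pairwise distinct. But Proposition~\ref{quotients}(a) allows only
finitely many of them, a contradiction.

For the converse, let $M_i$ be the ample generator of $\NS(X_i)$, and let
$H\in\NS(X)$. For $i\ne j$, the linear map $v\mapsto H(v,\cdot)|_{V_j}$
on $V_i$ induces a homomorphism $X_i\to\widehat X_j$, because
$\Imag H(\Lambda_i,\Lambda_j)\subset\Z$. By (C), its source and target
are non-isogenous simple abelian varieties, so it is zero. The $V_i$ are
thus mutually orthogonal for $H$. As $H|_{V_i}\in\NS(X_i)=\Z M_i$, we
conclude that the classes $\pr_i^*M_i$ generate $\NS(X)$. A real
combination of them is semipositive exactly when no coefficient is
negative, so
\[
   \Nef(X)=\sum_{i=1}^r\R_{\ge0}\cdot\pr_i^*M_i .\qedhere
\]
\end{proof}

\section{The two cones and the semi-group of effective classes}

It remains to pass from products to arbitrary abelian varieties, and to
compare the three finiteness conditions.

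\begin{proof}[Proof of the theorem]
(ib) $\Leftrightarrow$ (ii). The differential of an isogeny identifies
the two tangent spaces and the $\Q$-spans of the two lattices. By (A) and
Lemma~\ref{forms}(a), it then identifies the spaces $\NS_\Q$ and the nef
cones. So (ib) depends only on the isogeny class of $X$, and (ib) implies
(ii) by (B) and Proposition~\ref{product}.

The same proposition gives the reverse implication, once we note that an
abelian variety $Y$ with $\NS(Y)\cong\Z$ is simple. If it were not, then
by (B) it would map onto a non-zero abelian variety of smaller dimension.
An ample class there would pull back to a non-zero degenerate form in
$\NS(Y)$, and such a form is not a multiple of the ample generator.

(ia) $\Leftrightarrow$ (ib). The two cones are dual to each other under
the intersection pairing, which is defined over $\Q$. So (E) applies.

(ib) $\Leftrightarrow$ (ic). By Lemma~\ref{forms}(c), $\NS^+(X)$ is the
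set of lattice points of $\Nef(X)$, so (ib) implies (ic) by Gordan's
Lemma. Conversely, finitely many generators of $\NS^+(X)$ span a rational
polyhedral subcone of $\Nef(X)$. This subcone is closed and contains the
class of every ample line bundle, so by (D) it is all of $\Nef(X)$.
\end{proof}

\end{document}
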